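\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\class}{\mathfrak C_{2,1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{THEOREM}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Affine rigidity without curvature calculations]{Affine rigidity of Levi degenerate tubes without curvature calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $\class$ the class of connected 2-nondegenerate 5-dimensional CR-hypersurfaces whose Levi form has rank 1 everywhere. By a theorem of Isaev, a smooth CR-flat tube in $\CC^3$ from this class is, up to an affine transformation, an open part of the tube over the future light cone. The earlier proofs rest on explicit formulas for curvature invariants. We give a short elementary proof that uses no such formulas. A local CR-isomorphism between two tubes in $\class$, flat or not, is fractional linear in one complex coordinate. Continuing it to real values of that coordinate and differentiating once, we obtain the affine transformation.
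\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns {\it tube hypersurfaces} in $\CC^3$, that is, sets
$$
M=\cS+i\RR^3,
$$
where the {\it base} $\cS$ is a connected, locally closed, $C^\infty$-smooth surface in $\RR^3$. Two tubes are {\it affinely equivalent} if an affine transformation of $\RR^3$ takes one base onto the other. Such a transformation extends to $\CC^3$ and yields a CR-isomorphism of the tubes, and it is natural to ask when, conversely, CR-equivalence forces affine equivalence. For Levi nondegenerate tubes this fails already for the sphere, which has several affinely distinct tube realizations (see \cite{I1}).

The situation is different for the class $\class$ of connected 5-dimensional CR-hypersurfaces that are uniformly Levi degenerate of rank 1 and 2-nondegenerate (see Section \ref{prelim}). Its basic member is the tube over the future light cone
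$$
M_0:=\{x+iy\in\CC^3\mid x_1^2+x_2^2=x_3^2,\ x_3>0\}.
$$
Isaev and Zaitsev attached to every $M\in\class$ an $\mathfrak{so}(3,2)$-valued absolute parallelism, and $M$ is called {\it CR-flat} if the curvature of the parallelism is zero. As usual, zero curvature means local equivalence to the model (see Corollary 5.1 and Section 2 of \cite{IZ}):
\begin{itemize}
\item[$(*)$] {\it a manifold $M\in\class$ is CR-flat if and only if each of its points has a neighborhood CR-equivalent to an open subset of $M_0$.}
\end{itemize}
We use flatness only in this form. Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of \cite{I2}.

\begin{theorem}[Isaev]\label{main}
Every CR-flat tube hypersurface $M\subset\CC^3$ in the class $\class$ is affinely equivalent to an open subset of $M_0$.
\end{theorem}

In \cite{I2}, Isaev computed two curvature coefficients in terms of a defining function of $M$ and integrated the equations expressing their vanishing. In \cite{I4} he derived these equations more quickly from the invariants $W$ and $J$ of Pocchiola \cite{P}. The shortest earlier proof known to us is due to Merker \cite{Me}. It deduces the theorem from the equations $W=J=0$ in under two pages of differential algebra, for real-analytic tubes, with the smooth case treated separately. However, it takes as input the formulas for $W$ and $J$, whose detailed derivation occupies about fifty pages according to \cite{Me}.

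The proof given here works with the CR-isomorphism provided by $(*)$ and is otherwise self-contained. It involves no curvature formulas, no integration of the Monge equation, no information on the automorphisms of $M_0$ and no regularity theorems for CR-maps. It also applies when $M_0$ is replaced by any other tube in $\class$ (see Theorem \ref{general} and Remark \ref{germs}). We do not discuss the refinements in \cite{I2}, \cite{I3} that specify which curvature coefficients suffice to detect flatness.

Section \ref{prelim} recalls the definitions. In Section \ref{coords} we introduce coordinates on an arbitrary tube in $\class$ and state the more general result. The proofs are completed in Section \ref{proofs}.

The idea is as follows. The base of a tube in $\class$ is a developable surface, and the complexified rulings foliate the tube by pieces of complex lines. A CR-isomorphism turns out to be fractional linear on these pieces, so it can be continued along the rulings, beyond the tube, to points lying over the edge of regression. There the Cauchy--Riemann equations split into real and imaginary parts, and the affine map can be read off.

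Several ingredients come from earlier work. The ruled structure of the base and the passage from local to global equivalence by real-analyticity are both used in \cite{I2}. The contact structure on the leaf space of the Levi foliation is the basis of the approach of Sykes and Zelenko \cite{SZ}, and Merker and Nurowski \cite{MN} related the para-CR analogue of $\class$ to third-order ordinary differential equations. Our coordinates are modeled on the classical contact geometry of such equations (see Remark \ref{ode}). Finally, Fels and Kaup \cite{FK} showed by Lie-algebraic methods that local CR-equivalences between suitably nondegenerate real-analytic tubes over cones are rational, and they settled the equivalence problem for tubes in $\class$ with affinely homogeneous bases.

\section{Preliminaries}\label{prelim}

We write $z=x+iy$ for points of $\CC^3$ and $a\cdot b:=\sum_j a_jb_j$ for the complex bilinear product. The complex tangent space of a tube $M=\cS+i\RR^3$ at $z$ is $H_z(M)=T_x(\cS)+iT_x(\cS)$. A complex-valued 1-form on $M$ is called a {\it $(1,0)$-form} if it is complex-linear on every $H_z(M)$. The restrictions of $dz_1,dz_2,dz_3$ to $M$ constitute a basis of such forms at each point. A {\it CR-isomorphism} is a smooth diffeomorphism that maps complex tangent spaces onto complex tangent spaces and is complex-linear on them. Thus, it pulls $(1,0)$-forms back to $(1,0)$-forms.

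Let $\nu$ be a local unit normal field of $\cS$. Then $H(M)$ is the kernel of the form $\nu\cdot dy$. For $\xi,\zeta\in T_x(\cS)$, the exterior derivative of this form takes the value $0$ on $(\xi,\zeta)$ and the value $d\nu(\xi)\cdot\zeta$ on $(\xi,i\zeta)$. In other words, the Levi form of $M$ is proportional to the Hermitian extension of the second fundamental form of $\cS$. Hence $M$ is {\it uniformly Levi degenerate of rank} 1 precisely when the Gauss map $\nu$ has constant rank 1.

For such $M$, let $\mu,\eta^1,\eta^2$ be a local basis of $(1,0)$-forms, where $\mu$ is $i\RR$-valued with kernel $H(M)$ and
\begin{equation}
d\mu\equiv\pm\,\eta^1\wedge\overline{\eta^1}\pmod{\mu}.\label{levi}
\end{equation}
One says that $M$ is {\it $2$-nondegenerate} if the coefficient of $\eta^2\wedge\overline{\eta^1}$ in $d\eta^1$ has no zeros. The choice of the basis is immaterial (see \cite{IZ}, Section 1). All we need is the immediate consequence
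\begin{equation}
\mu\wedge\eta^1\wedge d\eta^1\ne0\quad\text{at every point}.\label{nondeg}
\end{equation}

\section{Contact coordinates}\label{coords}

Let $M=\cS+i\RR^3$ be any tube in $\class$. We work near a fixed point of $M$. By the constant rank theorem, $\nu=n(t)$, where $t$ is a submersion with connected fibers from a piece of $\cS$ onto an open interval $I$, and $n$ is an immersion of $I$ into the unit sphere. In particular, $n$ and $n'$ are linearly independent. Since $n(t)\cdot dx=0$ on $\cS$, we have $d(n(t)\cdot x)=(n'(t)\cdot x)\,dt$. Therefore
\begin{equation}
n(t)\cdot x=h(t),\qquad n'(t)\cdot x=h'(t)\label{ruling}
\end{equation}
on $\cS$, for some smooth function $h$ on $I$. For fixed $t$, equations \eqref{ruling} define a line $\ell(t)\subset\RR^3$, and the corresponding fiber in $\cS$ is an open segment of it. We call the lines $\ell(t)$ the {\it rulings} of $\cS$.

Define functions $u,p,q$ on $M$ by
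\begin{equation}
n\cdot z=h+iu,\qquad n'\cdot z=h'+ip,\qquad n''\cdot z=h''+iq,\label{upq}
\end{equation}
where $n$, $h$ and their derivatives are evaluated at $t$. By \eqref{ruling}, the functions $u$ and $p$ are real-valued. Differentiation of \eqref{upq} gives
\begin{equation}
\begin{aligned}
n\cdot dz&=i(du-p\,dt),\\
n'\cdot dz&=i(dp-q\,dt),\\
n''\cdot dz&=i\,dq+(h'''-n'''\cdot z)\,dt.
\end{aligned}\label{forms}
\end{equation}

We claim that {\it $n,n',n''$ are linearly independent for every $t$}. Set $\mu:=n\cdot dz$ and $\eta:=n'\cdot dz$, so that
$$
d\mu=dt\wedge\eta,\qquad d\eta=dt\wedge(n''\cdot dz).
$$
The form $\Re\eta=n'\cdot dx$ has no zeros, because $n'$ is not normal to $\cS$, and by \eqref{forms} it equals $(\Im q)\,dt$. Hence $\Im q\ne0$ and $d\mu=\bar\eta\wedge\eta/(2\Im q)$. Thus \eqref{levi} holds for a nonzero multiple $\eta^1$ of $\eta$, and \eqref{nondeg} becomes
$$
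(n\cdot dz)\wedge(n'\cdot dz)\wedge dt\wedge(n''\cdot dz)\ne0,
$$
which proves the claim.

Consequently, system \eqref{upq} can be solved for $z$ at every point $(t,u,p,q)$ of the 5-dimensional manifold
$$
\cX:=I\times\RR\times\RR\times\CC.
$$
The solution is a smooth map $z:\cX\to\CC^3$ that is complex affine in $q$ and satisfies \eqref{forms} on all of $\cX$. It is a left inverse of the map $(t,u,p,q)$ from our piece of $M$ to $\cX$. Therefore $t,u,p,q$ are local coordinates on $M$, and we identify this piece with an open subset of $\cX$.

The {\it real slice} $\cX_\RR:=\{\Im q=0\}\subset\cX$ lies outside this subset. Separating real and imaginary parts in \eqref{upq}, we see that on $\cX_\RR$
\begin{equation}
z=e(t)+iy,\qquad (u,p,q)=(n\cdot y,\ n'\cdot y,\ n''\cdot y),\label{slice}
\end{equation}
where $e(t)\in\RR^3$ is determined by $n\cdot e=h$, $n'\cdot e=h'$, $n''\cdot e=h''$. In particular, $(t,y)$ are coordinates on $\cX_\RR$. Differentiating the first two equations for $e$, we find
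\begin{equation}
n\cdot e'=n'\cdot e'=0.\label{edge}
\end{equation}
(The curve $e$ is the edge of regression of $\cS$. For a cone it reduces to the vertex.)

With these coordinates we will prove the following statement, in which flatness plays no role.

\begin{theorem}\label{general}
Let $M=\cS+i\RR^3$ and $\widetilde M=\widetilde\cS+i\RR^3$ be tubes in $\class$. Suppose that a neighborhood of a point $z^0\in M$ is CR-equivalent to an open subset of $\widetilde M$. Then there is an affine transformation of $\RR^3$ that maps the ruling through each point of $\cS$ close to $\Re z^0$ onto a ruling of $\widetilde\cS$.
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proofs}

We first deduce Theorem \ref{main} from Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $C:=\{x\in\RR^3\mid x_1^2+x_2^2-x_3^2=0\}$. A ruling of the base of $M_0$ has a segment in the quadric $C$, hence lies in $C$. By $(*)$ and Theorem \ref{general}, every point of $\cS$ therefore has a neighborhood in $\cS$ that some affine transformation maps into $C$.

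A smooth surface contained in $C$ misses the origin, since otherwise its tangent plane there would lie in $C$. Such a surface is thus open in the real-analytic surface $C\setminus\{0\}$, and it follows that $\cS$ is real-analytic. Let $g$ be one of the affine transformations just found. The polynomial $x_1^2+x_2^2-x_3^2$ vanishes on a nonempty open subset of the connected real-analytic surface $g(\cS)$, hence on all of it. So $g(\cS)$ is a connected open subset of $C\setminus\{0\}$, and either $g$ or $-g$ maps $\cS$ onto an open subset of the base of $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $f$ be the given CR-isomorphism. Apply Section \ref{coords} to $M$ near $z^0$ and to $\widetilde M$ near $f(z^0)$, marking the objects associated with $\widetilde M$ by tildes. Let $(t_0,u_0,p_0,q_0)$ be the coordinates of $z^0$. Write $f$ in coordinates as
$$
(t,u,p,q)\mapsto(T,U,P,Q),
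$$
and set $Z:=\tilde z(T,U,P,Q)$.

\smallskip

\noindent{\bf Step 1: $Q$ is fractional linear in $q$.} Since $f$ preserves complex tangent spaces, the first line of \eqref{forms} yields
\begin{equation}
dU-P\,dT=\lambda\,(du-p\,dt)\label{contact}
\end{equation}
with a real nowhere vanishing function $\lambda$. Wedging each side with its exterior derivative, we obtain
$$
dU\wedge dT\wedge dP=\lambda^2\,du\wedge dt\wedge dp.
$$
Thus $dT,dU,dP$ span the same space as $dt,du,dp$. Shrink the domain of $f$ to a product $B\times\Delta$ of a ball in the $(t,u,p)$-space and a disc in the $q$-plane. Then $T,U,P$, and by \eqref{contact} also $\lambda$, are functions on $B$.

By the second line of \eqref{forms} for $\widetilde M$, the form $dP-Q\,dT$ is a $(1,0)$-form, hence a combination of the three forms \eqref{forms}. It does not involve $dq$, so only the first two occur. Both of them annihilate the complex vector field
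$$
D:=\frac{\partial}{\partial t}+p\,\frac{\partial}{\partial u}+q\,\frac{\partial}{\partial p}.
$$
Therefore $DP=Q\,DT$, and \eqref{contact} gives $DU=P\,DT$. If $DT$ vanished at some point, then $dT,dU,dP$, and so $dt$, would annihilate $D$ there, whereas $Dt=1$. Hence $DT\ne0$ on $B\times\Delta$, and
\begin{equation}
Q=\frac{DP}{DT}.\label{moebius}
\end{equation}
Here the numerator and denominator are polynomials in $q$ of degree at most 1 whose coefficients are {\it real} functions on $B$.

\smallskip

\noindent{\bf Step 2: continuation in $q$.} Formula \eqref{moebius} extends $Q$, and with it $Z$, to the open set
$$
\cW:=\{(t,u,p,q)\in B\times\CC\mid DT\ne0\},
$$
which omits at most one value of $q$ over each point of $B$. On $\cW$ we have
\begin{gather}
\tilde n(T)\cdot dZ=\lambda\,n(t)\cdot dz,\label{first}\\
dZ_j\wedge dz_1\wedge dz_2\wedge dz_3=0,\qquad j=1,2,3.\label{second}
\end{gather}
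Indeed, \eqref{first} is a restatement of \eqref{contact}, which does not involve $q$. Identity \eqref{second} holds on $B\times\Delta$ because $dZ_j$ is a $(1,0)$-form there. For fixed $(t,u,p)$ the coefficients of its left-hand side are rational functions of $q$, so it holds throughout $\cW$.

\smallskip

\noindent{\bf Step 3: restriction to real $q$.} If $q$ is real, then so is $Q$, by \eqref{moebius}. Hence \eqref{slice} shows that on $\cW\cap\cX_\RR$
$$
z=e(t)+iy,\qquad Z=\tilde e(T)+iY,
$$
with $Y$ real. On this set we use the coordinates $(t,y)$, write $\partial_t$ for differentiation at fixed $y$, and put $\partial_\xi:=\sum_j\xi_j\,\partial/\partial y_j$ for $\xi\in\RR^3$. The forms $dz_j=e_j'\,dt+i\,dy_j$ are linearly independent and annihilate the vector field $\partial_t+i\,\partial_{e'(t)}$. By \eqref{second}, the forms $dZ_j$ annihilate it as well. Further, by \eqref{slice} and \eqref{edge}, the field $\partial_{e'(t)}$ kills $t,u,p$, and therefore kills $T$. We arrive at
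$$
0=(\partial_t+i\,\partial_{e'(t)})Z=\partial_t\bigl(\tilde e(T)\bigr)-\partial_{e'(t)}Y+i\,\partial_tY.
$$
The imaginary and real parts of this identity are
\begin{equation}
\partial_tY=0,\qquad \partial_t\bigl(\tilde e(T)\bigr)=\frac{\partial Y}{\partial y}\,e'(t).\label{split}
\end{equation}

Fix a point $(t_0,y^*)$ of $\cW\cap\cX_\RR$ lying over $(t_0,u_0,p_0)$, and consider the curve $y=y^*$ for $t$ near $t_0$. By the first equation in \eqref{split}, the real matrix $A:=\partial Y/\partial y$ is constant along this curve. Let $\tau(t)$ and $\lambda(t)$ be the values of $T$ and $\lambda$ on it. The second equation in \eqref{split} and the imaginary part of \eqref{first}, evaluated on $\partial_\xi$, now give
\begin{gather}
\tilde e(\tau(t))=Ae(t)+b\quad\text{for a constant $b\in\RR^3$},\label{points}\\
\tilde n(\tau(t))\cdot A\xi=\lambda(t)\,n(t)\cdot\xi\quad\text{for all $\xi\in\RR^3$}.\label{planes}
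\end{gather}

It remains to check that $g(x):=Ax+b$ is the required transformation. If $A\xi=0$, then $n(t)\cdot\xi\equiv0$ by \eqref{planes}, and the independence of $n,n',n''$ forces $\xi=0$. Thus $A$ is invertible. Also, \eqref{planes} implies $\tau'\ne0$, since $(\lambda n)'=\lambda'n+\lambda n'\ne0$. Setting $\xi=x-e(t)$ in \eqref{planes} and using \eqref{points}, we obtain
$$
\tilde n(\tau(t))\cdot g(x)-\tilde h(\tau(t))=\lambda(t)\bigl(n(t)\cdot x-h(t)\bigr)
$$
for all $x\in\RR^3$ and all $t$ near $t_0$. If $x\in\ell(t_1)$, with $t_1$ near $t_0$, then by \eqref{ruling} the right-hand side vanishes at $t=t_1$ together with its $t$-derivative. So does the left-hand side, and since $\tau'\ne0$, this means that $g(x)\in\tilde\ell(\tau(t_1))$. Hence $g$ maps $\ell(t_1)$ onto $\tilde\ell(\tau(t_1))$.
\end{proof}

\begin{remark}\label{ode}
By \eqref{slice}, the curves $y=\mathrm{const}$ in $\cX_\RR$ are the 2-jets of the functions $u=n(t)\cdot y$, which are the solutions of a linear third-order equation. In this language, \eqref{moebius} is Lie's formula for prolonging a contact transformation, and $\partial_tY=0$ says that solutions are mapped to solutions. Identity \eqref{planes} is then an instance of the known principle that the linearization of an equation along a solution is a contact invariant (see, e.g., \cite{D}).
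\end{remark}

\begin{remark}\label{germs}
Although Theorem \ref{main} does not require it, the same formulas show that {\it CR-equivalent germs of tubes in $\class$ are always affinely equivalent}. Define $v(t)$ by $n\cdot v=n'\cdot v=0$, $n''\cdot v=1$. By \eqref{upq}, the base $\cS$ is locally parametrized as $x=e(t)-(\Im q)\,v(t)$, and similarly for $\widetilde\cS$. Since $g$ maps $\ell(t)$ onto $\tilde\ell(\tau(t))$, it suffices to arrange that $g(\Re z^0)=\Re f(z^0)$.

By \eqref{edge}, we have $e'=kv$ and $\tilde e'=\tilde k\tilde v$ for some functions $k,\tilde k$. Suppose first that $k\equiv0$ near $t_0$. Then, by \eqref{points}, the rulings $\tilde\ell(\tau(t))$ all pass through the point $\tilde e(\tau(t_0))$. The points $g(\Re z^0)$ and $\Re f(z^0)$ of $\tilde\ell(\tau(t_0))$ differ from this point, so it is enough to compose $g$ with a homothety centered at it.

Suppose now that $t_0$ lies in the support of $k$. By \eqref{moebius}, $\partial Q/\partial q=c/(DT)^2$ for a function $c$ on $B$, which has no zeros since $f$ is injective. On $\cW\cap\cX_\RR$ we have $\partial_tT=DT$ and $\partial_{v(t)}Y=(\partial Q/\partial q)\,\tilde v(T)$, so the second equation in \eqref{split} reads
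$$
\tilde k(T)\,(DT)^3=c\,k(t).
$$
Hence $DT$ is independent of $q$ over the points of $B$ where $k(t)\ne0$ and, by continuity, over $(t_0,u_0,p_0)$. There $Q=\alpha q+\beta$ with $\alpha,\beta\in\RR$, so $Av(t_0)=\alpha\,\tilde v(\tau(t_0))$, and
$$
g(\Re z^0)=\tilde e(\tau(t_0))-\alpha\,(\Im q_0)\,\tilde v(\tau(t_0))=\Re f(z^0).
$$
\end{remark}

\end{document}
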